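\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\overline W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short construction of generalized Bessel--Dunkl diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ma{\l}ecki's weak existence theorem for Bessel--Dunkl diffusions with continuous coefficients and strictly positive repulsion. One application of It\^o's formula, to a regularization of $\sum_\alpha\ip{x}{\alpha}^{1-\eps}$, bounds the singular drift in $L^{1+\eps}$, and existence follows by compactness. The proof uses no invariant polynomials, no local times and no information about collisions. It covers every finite root system and every continuous diffusion matrix, so the compatibility condition on the variances is not needed for existence. We also give short proofs of the absence of multiple collisions and of the two existence theorems for degenerate repulsion.
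\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite root system in $\R^N$, with positive roots $R_+$, and write $x_\alpha=\ip{x}{\alpha}$. The open Weyl chamber is $W=\{x: x_\alpha>0\text{ for all }\alpha\in R_+\}$. We look for $\Wc$-valued solutions of
\begin{equation}\label{eq:sde}
dX(t)=\sigma(t,X(t))\,dB(t)+b(t,X(t))\,dt+\sum_{\alpha\in R_+}\frac{k_\alpha(t,X(t))}{X_\alpha(t)}\,\alpha\,dt,
\end{equation}
where $B$ is an $N$-dimensional Brownian motion and $k_\alpha\ge0$. Ma{\l}ecki \cite{Ma} introduced this class under the name of generalized Bessel--Dunkl diffusions. His main existence theorem \cite[Theorem~1]{Ma} gives a weak solution from every point of $\Wc$ when each $k_\alpha$ is positive on its own wall. The coefficients are merely continuous, the noise may degenerate, and the repulsion may be too weak to keep the process off the walls.

\medskip

The proof in \cite[Sections~4--7]{Ma} first solves an equation for the basic invariant polynomials. It then shows that this solution stays in the image of the chamber, leaves the boundary at once and avoids multiple collisions. Integrability of the singular drift is obtained by comparison with squared Bessel processes, and \eqref{eq:sde} is finally recovered wall by wall in each of the types $A$, $B$, $D$.

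\medskip

We replace these steps by one estimate. In rank one, the generator sends $x^{1-\eps}$ to
\[
(1-\eps)\Bigl[\bigl(k-\tfrac{\eps}{2}\sigma^2\bigr)x^{-1-\eps}+b\,x^{-\eps}\Bigr].
\]
However small $k>0$ is, the repulsion dominates near the origin once $\eps$ is small. This bounds $\E\int X^{-1-\eps}dt$. In higher rank we use $\sum_{\alpha\in R_+}x_\alpha^{1-\eps}$. Repulsion from the wall of $\beta$ may now decrease $x_\alpha$, but it then increases the reflected coordinate $x_{s_\beta\alpha}$ at the same rate. The two contributions cancel up to an error which, like the It\^o correction, carries a factor $\eps$.

The same computation applies to a regularized equation on all of $\R^N$. The resulting bound gives tightness and forces the limit into $\Wc$. Since the exponent exceeds one, it also gives uniform integrability of the drift, so no boundary term can appear in the limit.

\medskip

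We now describe earlier work and what is borrowed from it. Equation \eqref{eq:sde} contains Dyson's model \cite{Dy} and the radial Dunkl processes. For constant $k_\alpha>0$, solutions were constructed by C\'epa and L\'epingle \cite{CL97} and by Demni \cite{De}. They use multivalued equations, which first produce a reflection term that must then be shown to vanish. The polynomial method goes back to Graczyk and Ma{\l}ecki \cite{GM}. The recent papers \cite{AHM,LMS} take their general existence results from \cite{Ma}.

Our plan of regularizing, bounding a negative moment of order greater than one, and passing to the limit is that of Fournier and Jourdain \cite{FJ} for the planar Keller--Segel system. They credit a similar computation to Osada. There the It\^o correction has the favourable sign and controls the drift, while here the roles are reversed. Pairing a root with its reflection is a standard device, used also in \cite{Ma}, and our regularization is the Yosida approximation of $1/u$. What we add is the choice of test function and the resulting estimate, Proposition~\ref{prop:main}, which we have not found in the literature.

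Our treatment of collisions applies McKean's argument \cite{McK} to a projection of the process, as L\'epingle \cite{Le} did for additive noise; see also \cite{CL07}. For degenerate repulsion we keep the outline of \cite[Section~8]{Ma} and shorten its steps. No result of \cite{Ma} is used in any proof.

\medskip

Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} contains two elementary lemmas. The main theorem is proved in Sections~\ref{sec:estimate} and~\ref{sec:construction}. Sections~\ref{sec:collisions} and~\ref{sec:degenerate} treat collisions and degenerate repulsion, and are not needed for it.

\section{Assumptions and Results}\label{sec:results}

Theorems~\ref{thm:1}--\ref{thm:4} below contain Theorems~1--4 of \cite{Ma}, in the same order. The non-explosion, uniqueness and mean-field theorems of that paper do not depend on how solutions are constructed, and we do not revisit them. The following assumption is in force throughout.

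\begin{itemize}
\item[(C1)] The $N\times N$ matrix $\sigma$, the vector $b$ and the functions $k_\alpha\ge0$ are continuous on $[0,\infty)\times\Wc$.
\end{itemize}

A \emph{weak solution} of \eqref{eq:sde} consists of a filtered probability space, a Brownian motion $B$, and a continuous adapted $\Wc$-valued process $X$, defined up to its lifetime
\[
\zeta=\lim_{r\to\infty}\inf\{t:|X(t)|\ge r\}>0 .
\]
We require that, almost surely, $X(t)\in W$ for almost every $t<\zeta$, and that for every $t<\zeta$ the integrals $\int_0^tk_\alpha(s,X(s))X_\alpha(s)^{-1}ds$ are finite and \eqref{eq:sde} holds in integral form.

For nonempty $S\subset R_+$, let $F_S$ be the set of $x\in\Wc$ at which exactly the roots in $S$ vanish. The nonempty sets $F_S$ are the \emph{faces}. They form a finite partition of $\partial W$.

\subsection{Strictly positive repulsion}

\begin{itemize}
\item[(A1)] For each $\alpha\in R_+$, we have $k_\alpha(t,x)>0$ whenever $x\in\Wc$ and $x_\alpha=0$.
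\end{itemize}

\begin{theorem}[Existence]\label{thm:1}
Assume \textup{(C1)} and \textup{(A1)}. For every $x_0\in\Wc$, equation \eqref{eq:sde} has a weak solution with $X(0)=x_0$. Moreover, there are stopping times $\tau_r\uparrow\zeta$ and numbers $\eps_r>0$ such that
\begin{equation}\label{eq:moment}
\E\int_0^{\tau_r}X_\alpha(t)^{-1-\eps_r}\,dt<\infty,\qquad\alpha\in R_+ .
\end{equation}
\end{theorem}

The existence theorem in \cite{Ma} also assumes the next condition. It is stated there as a limit at the wall, which by continuity implies the form given here. We need it only for collisions.

\begin{itemize}
\item[(C2)] $R$ is of type $A_{N-1}$, $B_N$ or $D_N$, so that each positive root has the form $e_i$ or $e_i\pm e_j$. The matrix $\sigma$ is diagonal, with entries $\sigma_i$. If $\alpha=e_i\pm e_j\in R_+$, $x\in\Wc$ and $x_\alpha=0$, then $\sigma_i^2(t,x)=\sigma_j^2(t,x)$ for all $t$.
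\end{itemize}

\begin{theorem}[No multiple collisions]\label{thm:2}
Assume \textup{(C1)}, \textup{(C2)} and \textup{(A1)}, and let $X$ be any weak solution of \eqref{eq:sde}. If $\alpha,\beta\in R_+$ are distinct and $\sum_i\alpha_i^2\beta_i^2>0$, then almost surely $X_\alpha(t)+X_\beta(t)>0$ for all $t\in(0,\zeta)$.
\end{theorem}

For strictly positive diffusion coefficients of the form $\sigma(x_i)$, roots with disjoint supports are also covered by \cite{AHM}.

\subsection{Degenerate repulsion}

Put $a_\alpha=|\sigma^{T}\alpha|^2$ and, for a face $F_S$,
\[
u_S=\sum_{\alpha\in S}\alpha,\qquad b_S(t,x)=b(t,x)+\sum_{\beta\in R_+\setminus S}\frac{k_\beta(t,x)}{x_\beta}\,\beta .
\]

\begin{itemize}
\item[(D1)] For each compact $K\subset[0,\infty)\times\Wc$ there are $\gamma,\delta>0$ such that $k_\alpha\ge\gamma a_\alpha$ on $K\cap\{x_\alpha\le\delta\}$ for all $\alpha\in R_+$.
\item[(D2)] For each face, $\ip{u_S}{b_S}\ge0$ on $[0,\infty)\times F_S$.
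\item[(D3)] For each face and each point of $[0,\infty)\times F_S$, some $\alpha\in S$ satisfies $a_\alpha>0$ or $\ip{\alpha}{b_S}\ne0$ at that point.
\end{itemize}

These follow from the conditions with the same labels in \cite{Ma}. The first is unchanged. The second is imposed there for every $u$ in a finite subset of $\operatorname{span}S$ containing $u_S$. The third asks there that, at each point, some $u$ in this subset have $\sigma^Tu\neq0$ or $\ip{u}{b_S}>0$. By linearity this implies our (D3).

\begin{theorem}[Degenerate existence]\label{thm:3}
Assume \textup{(C1)}, \textup{(D1)} and \textup{(D2)}, and let $x_0\in\Wc$. On some filtered probability space there are a Brownian motion $B$ and a continuous adapted $\Wc$-valued process $X$ with lifetime $\zeta>0$ such that, for $t<\zeta$,
\[
X(t)=x_0+\int_0^t\sigma(s,X(s))\,dB(s)+\int_0^tb(s,X(s))\,ds+\sum_{\alpha\in R_+}\alpha\int_0^t\frac{k_\alpha(s,X(s))}{X_\alpha(s)}\ind_{\{X_\alpha(s)>0\}}\,ds,
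\]
all the integrals being finite.
\end{theorem}

\begin{theorem}[Non-sticking]\label{thm:4}
If \textup{(D3)} holds as well, this process spends zero Lebesgue time on $\partial W$, and is therefore a weak solution of \eqref{eq:sde}.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Root systems}

Let $s_\beta x=x-2x_\beta\beta/|\beta|^2$. A root system is a finite set $R\subset\R^N\setminus\{0\}$ with $s_\beta R=R$ and $R\cap\R\beta=\{\pm\beta\}$ for all $\beta\in R$. The positive roots are those with $\ip{\rho}{\alpha}>0$, where $\rho$ is a fixed vector orthogonal to no root. Sums over roots run over $R_+$ unless stated otherwise. For $\beta\in R_+$, put $R^-_\beta=\{\alpha\in R_+:\ip{\alpha}{\beta}<0\}$.

\begin{lemma}\label{lem:pair}
Let $\beta\in R_+$. Then $s_\beta R_\beta^-\subset R_+$, and for every $g:R_+\to[0,\infty)$,
\[
\sum_\alpha\ip{\alpha}{\beta}g(\alpha)\ \ge\ |\beta|^2g(\beta)-\sum_{\alpha\in R^-_\beta}|\ip{\alpha}{\beta}|\,\bigl(g(\alpha)-g(s_\beta\alpha)\bigr).
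\]
\end{lemma}

\begin{proof}
For $\alpha\in R^-_\beta$ we have $s_\beta\alpha=\alpha+c\beta$ with $c>0$, so $s_\beta\alpha\in R_+$. Also $\ip{s_\beta\alpha}{\beta}=|\ip{\alpha}{\beta}|>0$, and $s_\beta\alpha\neq\beta$ because $\alpha\ne-\beta$. Hence $\{\beta\}$, $R_\beta^-$ and $s_\beta R_\beta^-$ are disjoint. Their contribution to the left-hand side equals the right-hand side, and the remaining terms are nonnegative.
\end{proof}

\subsection{Facts from stochastic analysis}

Path spaces carry the topology of locally uniform convergence, and $\Rightarrow$ denotes convergence in law. Besides It\^o's formula and the usual tightness and representation theorems, we use four classical facts. Theorem~\ref{thm:1} needs only the first two.

\begin{itemize}
\item[(F1)] A stochastic differential equation with continuous coefficients on $[0,\infty)\times\R^N$ has a weak solution from every point, up to its explosion time. This is \cite[Chapter~IV, Theorem~2.3]{IW}, with time added as a coordinate.
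\item[(F2)] Let $B^n$ be a Brownian motion and $U^n$ a continuous adapted process on the same filtered space. If $(U^n,B^n)\Rightarrow(U,B)$ and $f$ is continuous, then $\int_0^\cdot f(s,U^n(s))\,dB^n(s)\Rightarrow\int_0^\cdot f(s,U(s))\,dB(s)$, jointly with $(U^n,B^n)$ \cite[Theorem~2.2]{KP}.
\item[(F3)] A continuous local martingale on a stochastic interval is a time-changed Brownian motion. Almost surely, it therefore does not tend to $-\infty$ at the right endpoint \cite[Chapter~V, \S1]{RY}.
\item[(F4)] A real continuous semimartingale $U$ has local times $L^y_t$, right-continuous in $y$, with $\int_0^tf(U)\,d\langle U\rangle=\int f(y)L_t^y\,dy$ for Borel $f\ge0$, and $dU^+=\ind_{\{U>0\}}dU+\frac12dL^0$ \cite[Chapter~VI, \S1]{RY}.
\end{itemize}

\subsection{Limits up to the lifetime}

Let $\pi$ be the nearest-point projection onto the closed convex set $\Wc$. Extend $\sigma$ and $b$ continuously to $[0,\infty)\times\R^N$ by evaluating them at $(t,\pi x)$. All our approximations have the form
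\begin{equation}\label{eq:gen}
X(t)=x_0+Y(t)+\sum_\alpha\alpha A_\alpha(t),\qquad Y(t)=\int_0^t\sigma(s,X(s))\,dB(s)+\int_0^tb(s,X(s))\,ds,
\end{equation}
where each $A_\alpha$ is continuous, adapted, nondecreasing and starts at $0$.

Let $(X^n,A^n,B^n)$ satisfy \eqref{eq:gen} up to the lifetime of $X^n$. For integers $r>|x_0|$, set
\[
\tau_r^n=r\wedge\inf\{t:|X^n(t)|\ge r\},
\]
and write $X^{n,r}$, $A^{n,r}$, $Y^{n,r}$ for the processes stopped at $\tau^n_r$. The coefficients are bounded before $\tau_r^n$, so $\E|Y^{n,r}(t)-Y^{n,r}(s)|^4\le C_r|t-s|^2$. By Kolmogorov's criterion, $(Y^{n,r})_n$ is tight. The next lemma is the usual compactness argument, arranged to allow explosion.

\begin{lemma}\label{lem:limit}
Suppose that $(A^{n,r})_n$ is tight for every $r$. Then there are $(X,A,B)$ satisfying \eqref{eq:gen} up to the lifetime $\zeta$ of $X$, and stopping times $0<\tau_r\le r$ increasing strictly to $\zeta$, such that along a subsequence, for every $r$,
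\begin{equation}\label{eq:conv}
(X^{n,r},A^{n,r},\tau_r^n)\Rightarrow\bigl(X(\cdot\wedge\tau_r),A(\cdot\wedge\tau_r),\tau_r\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta^{n,r}(t)=t\wedge\tau_r^n$. Each component of $\Xi^n=(B^n,(X^{n,r},A^{n,r},\theta^{n,r})_r)$ is tight. Hence a subsequence converges in law, in a countable product of path spaces, to some $\Xi=(B,(X^r,A^r,\theta^r)_r)$. We use the usual augmentation of the filtration generated by $\Xi$. The increments of $B^n$ after time $t$ are independent of $\Xi^n|_{[0,t]}$. This property passes to the limit, so $B$ is a Brownian motion for this filtration.

Put $\tau_r=\theta^r(r)$. Monotonicity of $A^r$, the initial values, and the relations
\begin{gather*}
\theta^r(t)=t\wedge\tau_r,\qquad\tau_r\le\tau_{r+1},\qquad(X^r,A^r)=(X^{r+1},A^{r+1})\circ\theta^r,\\
|X^r|\le r,\qquad\max\{\tau_r,|X^r(\tau_r)|\}=r
\end{gather*}
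are closed conditions satisfied by $\Xi^n$, so they hold for $\Xi$. The first relation shows that $\tau_r$ is a stopping time. The others give $0<\tau_r<\tau_{r+1}$ and show that the pairs $(X^r,A^r)$ patch together into $(X,A)$ on $[0,\zeta)$, where $\zeta=\lim\tau_r$. The path $X$ is bounded on each $[0,\tau_r]$, and $|X(\tau_r)|=r$ whenever $r>\zeta$. Thus $\zeta$ is the lifetime of $X$.

Finally, by (F2), the integrals $I^{n,r}=\int_0^\cdot\sigma(s,X^{n,r}(s))\,dB^n(s)$ converge to $\int_0^\cdot\sigma(s,X^r(s))\,dB(s)$, jointly with $(X^{n,r},A^{n,r},\theta^{n,r})$. The identity
\[
X^{n,r}(t)=x_0+I^{n,r}(\theta^{n,r}(t))+\int_0^{\theta^{n,r}(t)}b(s,X^{n,r}(s))\,ds+\sum_\alpha\alpha A_\alpha^{n,r}(t)
\]
is again a closed condition. Its limit is \eqref{eq:gen} on $[0,\tau_r]$.
\end{proof}

\section{Integrability of the regularized drift}\label{sec:estimate}

Assume (A1), and extend $k_\alpha$ to $[0,\infty)\times\R^N$ as $k_\alpha(t,\pi x)+|x-\pi x|$. The extension is continuous, and
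\begin{equation}\label{eq:pos}
k_\alpha(t,x)>0\qquad\text{whenever }x_\alpha\le0,
\end{equation}
since such an $x$ lies either outside $\Wc$ or on the wall of $\alpha$. We replace $1/u$ by the smooth positive function
\[
h_n(u)=\frac{2}{u+\sqrt{u^2+1/n}},\qquad u\in\R.
\]
Its reciprocal exceeds $u^+=\max(u,0)$, has derivative in $(0,1)$, and converges uniformly to $u^+$. Therefore
\begin{equation}\label{eq:h}
u\,h_n(u)\le1,\qquad-h_n^2\le h_n'\le0,\qquad h_n(u_n)\to1/u^+\in(0,\infty]\quad\text{if }u_n\to u.
\end{equation}
By (F1), there is a weak solution $X^n$ of \eqref{eq:gen}, with values in $\R^N$, for which
\[
A^n_\alpha(t)=\int_0^tk_\alpha(s,X^n(s))\,h_n(X^n_\alpha(s))\,ds .
\]

\begin{proposition}\label{prop:main}
For every integer $r>|x_0|$ there is $\eps>0$ such that
\[
\sup_n\,\E\int_0^{\tau^n_r}h_n(X^n_\alpha(t))^{1+\eps}\,dt<\infty,\qquad\alpha\in R_+ .
\]
\end{proposition}

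\begin{proof}
Let $K=[0,r]\times\{|x|\le r\}$. Choose $M>0$ such that, on $K$,
\[
\tfrac12\|\sigma\|^2+2\sum_\beta k_\beta\le M,\qquad|b|\le M\min_\alpha|\alpha|.
\]
By \eqref{eq:pos} and compactness, there is $\eps\in(0,\frac12]$ such that
\begin{equation}\label{eq:eps}
k_\alpha\ge3M\eps\quad\text{on }K\cap\{x_\alpha\le\eps\},\qquad\alpha\in R_+ .
\end{equation}
Neither $M$ nor $\eps$ depends on $n$. Fix $n$, abbreviate $h_\alpha=h_n(x_\alpha)$, and define
\[
\phi(u)=\int_0^uh_n(v)^\eps\,dv,\qquad V(x)=\sum_\alpha\phi(x_\alpha),\qquad H(x)=\sum_\alpha|\alpha|^2h_\alpha^{1+\eps}.
\]
By \eqref{eq:h},
\begin{equation}\label{eq:phi}
-\eps h_n^{1+\eps}\le\phi''\le0,\qquad\phi(u)\le\frac{(u^+)^{1-\eps}}{1-\eps}\le2(1+|u|).
\end{equation}
The drift of $V(X^n)$ in It\^o's formula is $\mathcal LV(t,X^n(t))$, where
\[
\mathcal LV=\frac12\sum_\alpha\phi''(x_\alpha)|\sigma^T\alpha|^2+\ip{\nabla V}{b}+\sum_\beta k_\beta h_\beta\ip{\nabla V}{\beta},\qquad\nabla V=\sum_\alpha h_\alpha^\eps\,\alpha .
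\]
On $K$, the first term is at least $-\frac\eps2\|\sigma\|^2H$ and the second is at least $-M\sum_\alpha|\alpha|^2h_\alpha^\eps$.

For the third term, let $\alpha\in R_\beta^-$ and write $s_\beta\alpha=\alpha+c\beta$, with $c=2|\ip{\alpha}{\beta}|/|\beta|^2$. We claim that
\begin{equation}\label{eq:cancel}
h_\beta\,\bigl(\phi'(x_\alpha)-\phi'(x_\alpha+cx_\beta)\bigr)\le c\,\eps\,h_\alpha^{1+\eps}.
\end{equation}
If $x_\beta\le0$, the left-hand side is nonpositive because $\phi'$ is nonincreasing. If $x_\beta>0$, then $|\phi''|\le\eps h_\alpha^{1+\eps}$ on $[x_\alpha,\infty)$, because $h_n$ is nonincreasing. The mean value theorem and $x_\beta h_\beta\le1$ then give \eqref{eq:cancel}.

Apply Lemma~\ref{lem:pair} with $g(\alpha)=\phi'(x_\alpha)=h_\alpha^\eps$. Since $c\,|\ip{\alpha}{\beta}|\le2|\alpha|^2$, inequality \eqref{eq:cancel} yields
\[
h_\beta\ip{\nabla V}{\beta}\ge|\beta|^2h_\beta^{1+\eps}-2\eps H .
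\]
Adding the three terms, we obtain on $K$
\[
\mathcal LV\ge\sum_\alpha|\alpha|^2\Bigl\{(k_\alpha-M\eps)\,h_\alpha^{1+\eps}-Mh_\alpha^\eps\Bigr\}.
\]
If $h_\alpha\ge1/\eps$, then $x_\alpha\le\eps$ and $h_\alpha^\eps\le\eps h_\alpha^{1+\eps}$. By \eqref{eq:eps}, the expression in braces is then at least $M\eps h_\alpha^{1+\eps}$. If $h_\alpha<1/\eps$, it is at least $M\eps h_\alpha^{1+\eps}-3M\eps^{-\eps}$. As $\eps^{-\eps}<2$, we conclude that
\[
\mathcal LV\ge M\eps H-6M\sum_\alpha|\alpha|^2\qquad\text{on }K .
\]

Stop It\^o's formula at $\tau_r^n$. For fixed $n$ the stochastic integral has a bounded integrand, and so has mean zero. We have $V(x_0)\ge0$ because $x_0\in\Wc$, and \eqref{eq:phi} bounds $V$ from above. Hence
\[
M\eps\;\E\int_0^{\tau_r^n}H(X^n(t))\,dt\le2\sum_\alpha(1+r|\alpha|)+6Mr\sum_\alpha|\alpha|^2 .\qedhere
\]
\end{proof}

\section{Construction of a solution for positive repulsion}\label{sec:construction}

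\begin{proof}[Proof of Theorem~\ref{thm:1}]
For given $r$ and $\alpha$, take $M$ and $\eps$ as above and put
\[
g_n(s)=\ind_{\{s<\tau_r^n\}}\,h_n(X^n_\alpha(s)).
\]
Proposition~\ref{prop:main} says that $(g_n)$ is bounded in $L^{1+\eps}(\mathbb P\otimes ds)$. By H\"older's inequality,
\[
|A^{n,r}_\alpha(t)-A^{n,r}_\alpha(s)|\le M\,\|g_n\|_{L^{1+\eps}[0,r]}\,|t-s|^{\eps/(1+\eps)} .
\]
Thus $(A^{n,r})_n$ is tight, by Markov's inequality and the Arzel\`a--Ascoli theorem. Let $(X,A,B)$ and $\tau_r$ be given by Lemma~\ref{lem:limit}.

Fix $r$ and $\alpha$. By Skorokhod's representation theorem we may assume that \eqref{eq:conv} holds almost surely. Then \eqref{eq:h} gives
\[
g_n(s)\to\ind_{\{s<\tau_r\}}/X_\alpha(s)^+\qquad\text{for all }s\ne\tau_r .
\]
By Fatou's lemma, $\E\int_0^{\tau_r}(X_\alpha(s)^+)^{-1-\eps}ds<\infty$. Hence $X_\alpha(s)>0$ for almost every $s\le\tau_r$, and by continuity $X_\alpha\ge0$ on $[0,\tau_r]$. As $r$ and $\alpha$ are arbitrary, $X$ takes values in $\Wc$, lies in $W$ at almost every time, and satisfies \eqref{eq:moment}.

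The functions $k_\alpha(s,X^{n,r}(s))\,g_n(s)$ converge almost everywhere on $\Omega\times[0,r]$ and are bounded in $L^{1+\eps}$. They therefore converge in $L^1$, and
\[
A_\alpha(t)=\int_0^t\frac{k_\alpha(s,X(s))}{X_\alpha(s)}\,ds<\infty,\qquad t\le\tau_r .
\]
On $\Wc$ the extended coefficients agree with the original ones, so \eqref{eq:gen} is \eqref{eq:sde}.
\end{proof}

\section{Multiple collisions}\label{sec:collisions}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
It suffices to show that a fixed face $F_S$ with $\alpha,\beta\in S$ is not visited at positive times. Join two roots of $S$ when their supports intersect, and let $S'$ be the connected component containing $\alpha$ and $\beta$. Let $I\subset\{1,\dots,N\}$ be the union of the supports of the roots in $S'$. Let $P$ be the orthogonal projection onto $\operatorname{span}S'$, whose dimension $d$ is at least $2$. Then $P\nu=\nu$ for $\nu\in S'$ and $P\nu=0$ for $\nu\in S\setminus S'$. Also $Px=0$ on $F_S$, while $Px\ne0$ on $W$.

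Put $Z=|PX|^2$. While $Z>0$, It\^o's formula gives
\[
d\log Z=d\mathcal M+Z^{-1}D(t,X)\,dt,
\]
where $\mathcal M$ is a continuous local martingale and, for $x\in W$,
\[
D(t,x)=\operatorname{tr}(P\sigma^2)-2\frac{|\sigma Px|^2}{|Px|^2}+2\sum_{\nu\in S'}k_\nu+2\ip{Px}{b_S}.
\]

Fix $(t_0,y)\in[0,\infty)\times F_S$. By (C2) and the connectedness of $S'$, the numbers $\sigma_i^2(t_0,y)$, $i\in I$, have a common value $c\ge0$. The range of $P$ is supported in $I$. Hence, as $(t,x)\to(t_0,y)$ with $x\in W$, we have $\operatorname{tr}(P\sigma^2)\to dc$ and $|\sigma Px|^2/|Px|^2\to c$. The vector $b_S$ stays bounded and $Px\to0$, so by (A1)
\[
D(t,x)\to(d-2)c+2\sum_{\nu\in S'}k_\nu(t_0,y)>0 .
\]
Thus $(t_0,y)$ has a bounded open neighbourhood $U$ in $[0,\infty)\times\Wc$ such that $D(t,x)>0$ for $(t,x)\in U$ with $x\in W$. Countably many such sets cover $[0,\infty)\times F_S$.

Fix one of them and a rational $q>0$. On the event that $q<\zeta$, $X(q)\in W$ and $(q,X(q))\in U$, let $\theta$ be the first time after $q$ at which $Z=0$ or $(t,X(t))\notin U$. Since $X\in W$ at almost every time,
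\[
\mathcal M(t)-\mathcal M(q)\le\log Z(t)-\log Z(q),\qquad q\le t<\theta .
\]
By (F3), $Z(\theta)>0$ almost surely on this event.

Now suppose that $X(t)\in F_S$ for some $t\in(0,\zeta)$, and choose a set $U$ of the cover containing $(t,X(t))$. The times at which $X\in W$ form an open dense subset of $[0,\zeta)$. So there is a rational $q\in(0,t)$ with $X(q)\in W$ and $(s,X(s))\in U$ for all $s\in[q,t]$. For this pair $(U,q)$ we have $Z(\theta)=0$. A visit to $F_S$ is therefore contained in a countable union of null events.
\end{proof}

\section{Construction of a solution for degenerate repulsion}\label{sec:degenerate}

As in \cite{Ma}, we add $1/n$ to the repulsion and remove a possible boundary term using local times and the vector $u_S$. Tightness comes from a pathwise bound modelled on Tanaka's estimates for reflection in convex domains \cite{Ta}. We need local times only for the coordinates $X_\alpha$, as in \cite[Proposition~5]{Le}.

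\begin{proof}[Proof of Theorems~\ref{thm:3} and~\ref{thm:4}]
Let $X^n$ be given by Theorem~\ref{thm:1} with $k_\alpha+1/n$ in place of $k_\alpha$. It satisfies \eqref{eq:gen} with
\begin{equation}\label{eq:An}
X^n_\alpha\,dA^n_\alpha=\bigl(k_\alpha(t,X^n)+1/n\bigr)\,dt .
\end{equation}

\emph{Step 1: tightness.} Fix $r$ and $s\le t\le\tau_r^n$. Constants $C$ below depend on $r$ but not on $n$. For $v\in[s,t]$, set
\[
G(v)=\sum_\alpha\alpha\bigl(A^n_\alpha(v)-A^n_\alpha(s)\bigr)=X^n(v)-X^n(s)-\bigl(Y^n(v)-Y^n(s)\bigr).
\]
Let $\Delta=\sum_\alpha(A^n_\alpha(t)-A^n_\alpha(s))$ and $w=\sup_{v\in[s,t]}|Y^n(v)-Y^n(s)|$. Taking the scalar product with $\rho$ gives $\Delta\le C|G(t)|$. Since $X^n_\alpha(s)\ge0$, we have $\ip{G(v)}{\alpha}\le X^n_\alpha(v)+|\alpha|w$. By \eqref{eq:An},
\[
|G(t)|^2=2\sum_\alpha\int_s^t\ip{G(v)}{\alpha}\,dA^n_\alpha(v)\le C(t-s)+Cw\Delta .
\]
Hence $\Delta\le C(\sqrt{t-s}+w)$, and tightness of $(Y^{n,r})_n$ implies tightness of $(A^{n,r})_n$.

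Let $(X,A,B)$ be given by Lemma~\ref{lem:limit}. Then $X$ takes values in the closed set $\Wc$. The integral $\int_0^tf\,dF$ is continuous under uniform convergence of continuous $f$ and continuous nondecreasing $F$. So \eqref{eq:An} passes to the limit, and
\begin{equation}\label{eq:interior}
\ind_{\{X_\alpha>0\}}\,dA_\alpha=\ind_{\{X_\alpha>0\}}\frac{k_\alpha(t,X)}{X_\alpha}\,dt .
\end{equation}
In particular, the singular integrals in Theorem~\ref{thm:3} are finite.

\emph{Step 2: no boundary term.} Let $L^y$ be the local times of $X_\alpha$, localized by the times $\tau_r$. By (F4), (D1) and \eqref{eq:interior},
\[
\int_0^\infty L^y_t\,\frac{dy}{y}=\int_0^t\ind_{\{X_\alpha(s)>0\}}\frac{a_\alpha(s,X(s))}{X_\alpha(s)}\,ds<\infty,\qquad t<\zeta .
\]
Right-continuity in $y$ forces $L^0_t=0$. As $X_\alpha=X_\alpha^+$, (F4) now gives $\ind_{\{X_\alpha=0\}}\,dX_\alpha=0$.

Fix a face $F_S$. For $\alpha\in S$ we obtain $\ind_{F_S}(X)\,dX_\alpha=0$, so its martingale part and its finite-variation part both vanish. Using \eqref{eq:interior} for the roots outside $S$, this reads
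\begin{equation}\label{eq:face}
\ind_{F_S}(X)\,a_\alpha\,dt=0,\qquad\ind_{F_S}(X)\Bigl(\ip{\alpha}{b_S}\,dt+\sum_{\beta\in S}\ip{\alpha}{\beta}\,dA_\beta\Bigr)=0,\qquad\alpha\in S .
\end{equation}
Summing the second identity over $\alpha\in S$ gives
\[
\ind_{F_S}(X)\Bigl(\ip{u_S}{b_S}\,dt+\sum_{\beta\in S}\ip{u_S}{\beta}\,dA_\beta\Bigr)=0 .
\]
If $\beta\in S$ and $\alpha\in S\cap R_\beta^-$, then the positive root $s_\beta\alpha$ vanishes on $F_S$ and so belongs to $S$. Lemma~\ref{lem:pair} with $g=\ind_S$ therefore gives $\ip{u_S}{\beta}\ge|\beta|^2>0$. By (D2), all the measures in the last display are nonnegative, and hence $\ind_{F_S}(X)\,dA_\beta=0$ for $\beta\in S$.

The wall $\Wc\cap\{x_\beta=0\}$ is the union of the faces $F_S$ with $\beta\in S$. Thus $\ind_{\{X_\beta=0\}}\,dA_\beta=0$, which together with \eqref{eq:interior} proves Theorem~\ref{thm:3}.

\emph{Step 3: non-sticking.} Identities \eqref{eq:face} now say that, at almost every time with $X\in F_S$, both $a_\alpha$ and $\ip{\alpha}{b_S}$ vanish for all $\alpha\in S$. Under (D3) no point of $[0,\infty)\times F_S$ has this property. So $X$ spends zero time on each face, which proves Theorem~\ref{thm:4}.
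\end{proof}

\begin{thebibliography}{AHM25}

\bibitem[AHM25]{AHM} S.~Andraus, N.~Hufnagel and J.~Ma{\l}ecki, \emph{Collision types and times in interacting particle systems}, arXiv:2509.24790.

\bibitem[CL97]{CL97} E.~C\'epa and D.~L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields \textbf{107} (1997), 429--449.

\bibitem[CL07]{CL07} E.~C\'epa and D.~L\'epingle, \emph{No multiple collisions for mutually repelling Brownian particles}, S\'eminaire de Probabilit\'es XL, Lecture Notes in Math. 1899, Springer, 2007, 241--246.

\bibitem[Dem09]{De} N.~Demni, \emph{Radial Dunkl processes: existence, uniqueness and hitting time}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1125--1128.

\bibitem[Dys62]{Dy} F.~J.~Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962), 1191--1198.

\bibitem[FJ17]{FJ} N.~Fournier and B.~Jourdain, \emph{Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes}, Ann. Appl. Probab. \textbf{27} (2017), 2807--2861.

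\bibitem[GM14]{GM} P.~Graczyk and J.~Ma{\l}ecki, \emph{Strong solutions of non-colliding particle systems}, Electron. J. Probab. \textbf{19} (2014), no.~119.

\bibitem[IW89]{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem[KP91]{KP} T.~G.~Kurtz and P.~Protter, \emph{Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab. \textbf{19} (1991), 1035--1070.

\bibitem[LMS26]{LMS} J.~Lenczewska, J.~Ma{\l}ecki and S.~So{\l}tysiak, \emph{Squared Bessel particle systems with weak repulsion}, arXiv:2611.18356.

\bibitem[L\'ep10]{Le} D.~L\'epingle, \emph{Boundary behavior of a constrained Brownian motion between reflecting-repellent walls}, Probab. Math. Statist. \textbf{30} (2010); arXiv:0910.1820.

\bibitem[Ma{\l}26]{Ma} J.~Ma{\l}ecki, \emph{Generalized Bessel-Dunkl diffusions}, arXiv:2605.23529.

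\bibitem[McK69]{McK} H.~P.~McKean, \emph{Stochastic Integrals}, Academic Press, 1969.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Tan79]{Ta} H.~Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

\end{thebibliography}

\end{document}
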